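\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sesh}{Sesh}

\begin{document}

\title[Superrigidity and slope stability]
{A short proof of the slope stability of \\
birationally superrigid Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Odaka-Okada on the slope stability
of birationally superrigid Fano manifolds. We also remove their assumptions
on the anticanonical system and on the Fano index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

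A Fano manifold of Picard rank $1$ is \textit{birationally superrigid} when
it has no birational maps to Mori fiber spaces other than isomorphisms. The
model case is the quartic threefold of Iskovskikh-Manin \cite{IM71}.
\textit{Slope stability}, due to Ross-Thomas \cite{RT06}, \cite{RT07}, is the
part of K-stability which is detected by closed subschemes. Odaka and Okada
\cite{OO13} discovered that the first property implies the second, provided
that the Fano index is $1$ and $|-K_X|$ is base point free.

In this paper we give a simpler proof of their result. It makes no use of
base point freeness.

\begin{Thm}[cf.\ {\cite[Theorem 1.1]{OO13}}]\label{thm:main}
Every birationally superrigid Fano manifold $X$ of index $1$ is slope stable
with respect to $-K_X$.
\end{Thm}

As in \cite{OO13}, only a weak consequence of superrigidity is needed. It is
recalled in subsection \ref{subsec:rigid}.

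\begin{Thm}[cf.\ {\cite[Theorem 1.2]{OO13}}]\label{thm:strong}
If a Fano manifold $X$ of Picard rank $1$ and index $1$ has no log maximal
singularity, then $(X,-K_X)$ is slope stable.
\end{Thm}

\noindent
In dimension at least $2$, one further estimate removes the assumption on the
index as well (Theorem \ref{thm:index}).

The proof in \cite{OO13} takes place on a blow up of $X\times\mathbb{P}^1$.
It uses Odaka's formula for the Donaldson-Futaki invariant \cite{Od13}, a
positivity result of Odaka-Sano \cite{OS12}, inversion of adjunction, and a
deformation of the ideal which moves its divisorial part into general
position. The last step is where base point freeness enters. Later,
Stibitz-Zhuang \cite[Theorem 1.2]{SZ19} used the valuative criterion and
restricted volumes to prove K-stability for Fano varieties of Picard rank $1$
with no log maximal singularity and with alpha invariant $\alpha(X)>1/2$.
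To our knowledge this inequality has not been deduced from superrigidity, so
their theorem does not contain that of \cite{OO13}.

None of these tools appears below. We work on the normalized blow up $Y\to X$
of an ideal $I$, with exceptional Cartier divisor $E$ and Seshadri constant
$\epsilon$. By Riemann-Roch, $X$ is slope stable along $I$ as soon as the
divisor
\[
K_{Y/X}+(1-\epsilon)E
\]
is effective. There are two cases.
\begin{itemize}
\item If $I$ vanishes along a divisor, then $\epsilon\le 1$ because the index
is $1$. Both summands are then effective, whatever $I$ looks like in higher
codimension.
\item Otherwise $I$ gives rise to movable linear systems. Their log
canonicity says that the coefficients of $K_{Y/X}-\epsilon E$ are at least
$-1$, and adding $E$ makes them nonnegative.
\end{itemize}

The ingredients have the following sources. For a smooth subvariety, the
Riemann-Roch computation comes from Ross's thesis and is recorded in
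\cite[Lemma 2.10]{HKLP11}; see also \cite[Proposition 3.2]{F15}. Ross-Thomas
treat arbitrary subschemes of Calabi-Yau and canonically polarized varieties
in a similar way \cite[Section 8]{RT07}. The two bounds on $\epsilon$ are
versions on $X$ of the bounds in \cite[Sections 3 and 4]{OO13}, which build on
\cite{OS12}. Our contribution is to combine them through the divisor above,
so that each ideal needs only one of the two bounds and never has to be
deformed.

Section \ref{sec:prelim} contains the definitions and the Riemann-Roch
computation. The two cases occupy sections \ref{sec:div} and \ref{sec:high},
and complete the proof of Theorems \ref{thm:main} and \ref{thm:strong}.
Section \ref{sec:index} is a supplement on arbitrary index. All varieties are
defined over $\mathbb{C}$.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a Fano manifold of dimension $n$, and $L:=-K_X$. We fix a
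coherent ideal $0\ne I\subsetneq\mathcal{O}_X$ and put
$Z:=\Supp(\mathcal{O}_X/I)$.

\subsection{Birational superrigidity}\label{subsec:rigid}

Suppose in this subsection that $X$ has Picard rank $1$. A linear system
$\mathcal{H}\subset|mL|$, with $m>0$, is \textit{movable} if it has no fixed
component. Given a proper birational morphism $f\colon V\to X$ with $V$
normal, take a general member $H\in\mathcal{H}$ and write
\[
K_V+\tfrac1m f_*^{-1}H=f^*\bigl(K_X+\tfrac1m H\bigr)+\sum_G a(G)\,G,
\]
the sum being over the $f$-exceptional prime divisors. The pair
$(X,\frac1m\mathcal{H})$ is \textit{canonical} if $a(G)\ge0$ for all $f$ and
$G$, and \textit{log canonical} if $a(G)\ge-1$ for all $f$ and $G$.

\begin{Def}
The manifold $X$ has \textit{no log maximal singularity} if
$(X,\frac1m\mathcal{H})$ is log canonical for every $m>0$ and every movable
$\mathcal{H}\subset|mL|$.
\end{Def}

The following standard characterization is used, here as in \cite{OO13}, only
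to pass from superrigidity to this condition.

\begin{Thm}[{\cite[Theorem 1.26]{CS08}}]\label{thm:NF}
The manifold $X$ is birationally superrigid exactly when
$(X,\frac1m\mathcal{H})$ is canonical for every $m>0$ and every movable
$\mathcal{H}\subset|mL|$.
\end{Thm}

\subsection{Seshadri constants}

Let $\sigma\colon\widehat X\to X$ be the blow up of $I$, and write
$I\cdot\mathcal{O}_{\widehat X}=\mathcal{O}_{\widehat X}(-\widehat E)$. The
\textit{Seshadri constant} of $I$ is the positive real number
\[
\epsilon=\Sesh(I):=
\sup\{x\in\mathbb{Q}_{>0}\mid \sigma^*L-x\widehat E\text{ is ample}\}.
\]
Let $\nu\colon Y\to\widehat X$ be the normalization, and set
\[
\pi:=\sigma\circ\nu,\qquad E:=\nu^*\widehat E,\qquad L_x:=\pi^*L-xE.
\]
Then $E$ is a nonzero effective Cartier divisor with support $\pi^{-1}(Z)$.
As $\nu$ is finite and surjective, $L_x$ is ample if and only if
$\sigma^*L-x\widehat E$ is; in particular it is ample for $0<x<\epsilon$. The
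Weil divisor $K_{Y/X}=K_Y-\pi^*K_X$ is supported on $E$, and it is effective
because $X$ is smooth.

\subsection{Slope stability}

Define polynomials $a_0(x)$ and $a_1(x)$ by
\[
\chi\bigl(\widehat X,\,k(\sigma^*L-x\widehat E)\bigr)
=a_0(x)k^n+a_1(x)k^{n-1}+O(k^{n-2}),
\]
where $x$ is rational and $k$ is sufficiently divisible. Write also
$\chi(X,kL)=a_0k^n+a_1k^{n-1}+O(k^{n-2})$. For $0<c\le\epsilon$, the
\textit{slopes} of $I$ and of $X$ are
\[
\mu_c(I):=\frac{\int_0^c\bigl(a_1(x)+\frac12a_0'(x)\bigr)\,dx}
{\int_0^c a_0(x)\,dx},
\qquad
\mu(X):=\frac{a_1}{a_0}=\frac n2 .
\]
The last equality is Riemann-Roch for $L=-K_X$. The denominator of $\mu_c(I)$
is positive, by ampleness.

\begin{Def}[{\cite[Section 3]{RT06}, \cite[Definition 4.17]{RT07}}]
The pair $(X,L)$ is \textit{slope stable along $I$} if $\mu_c(I)<\mu(X)$ for
all $c\in(0,\epsilon)$, and also for $c=\epsilon$ when $\epsilon$ is rational
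and $\sigma^*L-\epsilon\widehat E$ is semiample. It is \textit{slope stable}
if this holds for every $I$.
\end{Def}

We shall obtain the strict inequality for all real $c\in(0,\epsilon]$, so the
condition at the endpoint plays no role.

\begin{Rem}
In \cite{OO13} the same notion is phrased through the deformation to the
normal cone, that is, the blow up of $I+(t)$ on $X\times\mathbb{A}^1$. The
translation, which is also the one quoted there, is
\cite[proof of Theorem 4.18]{RT07}. If $P$ is the exceptional divisor and
$c\in(0,\epsilon]$ is a rational number with $L-cP$ semiample, then the
Donaldson-Futaki invariant of $L-cP$ is a positive multiple of
$\mu(X)-\mu_c(I)$. Hence our results hold in that formulation too.
\end{Rem}

We need the Riemann-Roch formula for an ample Cartier divisor $A$ on the
normal projective variety $Y$:
\begin{equation}\label{eq:RR}
h^0(Y,kA)=\frac{(A^n)}{n!}k^n-\frac{(K_Y\cdot A^{n-1})}{2(n-1)!}k^{n-1}
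+O(k^{n-2}).
\end{equation}
This follows from the smooth case. Indeed, for a resolution $f\colon Y'\to Y$
we have $f_*\mathcal{O}_{Y'}=\mathcal{O}_Y$ and $f_*K_{Y'}=K_Y$, and the
higher direct images of $\mathcal{O}_{Y'}$ are supported in codimension at
least $2$, so that $\chi(Y,kA)=\chi(Y',kf^*A)+O(k^{n-2})$.

\begin{Lem}\label{lem:criterion}
Put $\Delta_x:=K_{Y/X}+(1-x)E$. For $0<c\le\epsilon$ we have
\begin{equation}\label{eq:key}
\bigl(\mu(X)-\mu_c(I)\bigr)\int_0^c a_0(x)\,dx
\ \ge\ \frac1{2(n-1)!}\int_0^c(\Delta_x\cdot L_x^{n-1})\,dx .
\end{equation}
In particular, if $\Delta_\epsilon$ is effective, then $\mu_c(I)<\mu(X)$ for
all $c\in(0,\epsilon]$.
\end{Lem}

\begin{proof}
Let $x\in(0,\epsilon)$ be rational, and let $k$ be large and divisible. By
Serre vanishing and pullback of sections,
\[
\chi\bigl(\widehat X,k(\sigma^*L-x\widehat E)\bigr)
=h^0\bigl(\widehat X,k(\sigma^*L-x\widehat E)\bigr)\le h^0(Y,kL_x).
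\]
The two sides have the same leading term because $\nu$ is birational. Thus
\eqref{eq:RR} gives
\[
a_0(x)=\frac{(L_x^n)}{n!},\qquad
a_0'(x)=-\frac{(E\cdot L_x^{n-1})}{(n-1)!},\qquad
a_1(x)\le-\frac{(K_Y\cdot L_x^{n-1})}{2(n-1)!}.
\]
By continuity these hold for all real $x\in(0,\epsilon)$, and therefore
\[
\frac n2a_0(x)-a_1(x)-\frac12a_0'(x)
\ \ge\ \frac{\bigl((L_x+K_Y+E)\cdot L_x^{n-1}\bigr)}{2(n-1)!}.
\]
Since $L_x+K_Y+E=\Delta_x$, integration yields \eqref{eq:key}.

If $\Delta_\epsilon$ is effective and $0<x<\epsilon$, then
$\Delta_x=\Delta_\epsilon+(\epsilon-x)E$ is effective and nonzero, while $L_x$
is ample. So the right hand side of \eqref{eq:key} is positive.
\end{proof}

\section{Ideals vanishing along a divisor}\label{sec:div}

This case uses only the Picard rank and the index.

\begin{Prop}\label{prop:div}
If $\Pic(X)=\mathbb{Z}L$ and $\codim Z=1$, then $\Delta_\epsilon$ is
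effective.
\end{Prop}

\begin{proof}
The divisor $\pi_*E$ is effective and nonzero, so $\pi_*E\sim dL$ for an
integer $d\ge1$. As $L_\epsilon$ and $\pi^*L$ are nef,
\[
0\le\bigl(L_\epsilon\cdot(\pi^*L)^{n-1}\bigr)=(1-\epsilon d)(L^n).
\]
Hence $\epsilon\le1$, and
$\Delta_\epsilon=K_{Y/X}+(1-\epsilon)E\ge0$.
\end{proof}

\section{Ideals vanishing in higher codimension}\label{sec:high}

This case does not use the index.

\begin{Prop}\label{prop:high}
Suppose that $X$ has Picard rank $1$ and no log maximal singularity. If
$\codim Z\ge2$, then $\Delta_\epsilon$ is effective.
\end{Prop}

\begin{proof}
Every component of $E$ is now $\pi$-exceptional. Fix a rational
$x\in(0,\epsilon)$, and choose $m>0$ such that $mx\in\mathbb{Z}$ and $mL_x$ is
very ample. Then $\mathcal{H}:=\pi_*|mL_x|\subset|mL|$ is movable. A general
member $M\in|mL_x|$ has no exceptional component, so it is the strict
transform of $H:=\pi_*M$. Moreover $\pi^*H=M+mxE$, because the right hand side
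belongs to $|m\pi^*L|=\pi^*|mL|$. It follows that
\[
K_Y+\tfrac1mM=\pi^*\bigl(K_X+\tfrac1mH\bigr)+K_{Y/X}-xE .
\]
Since $(X,\frac1m\mathcal{H})$ is log canonical, every coefficient of
$K_{Y/X}-xE$ is at least $-1$. This divisor is supported on $E$, whose
coefficients are positive integers. Thus $\Delta_x=(K_{Y/X}-xE)+E\ge0$. Now
let $x$ tend to $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:strong}]
Let $X$ be as in Theorem \ref{thm:strong}, so that $\Pic(X)=\mathbb{Z}L$. For
every $I$, the divisor $\Delta_\epsilon$ is effective by Proposition
\ref{prop:div} or Proposition \ref{prop:high}. Lemma \ref{lem:criterion} shows
that $(X,L)$ is slope stable. Theorem \ref{thm:main} follows by Theorem
\ref{thm:NF}, since canonical pairs are log canonical.
\end{proof}

\section{Arbitrary Fano index}\label{sec:index}

For index greater than $1$, the divisor $\Delta_\epsilon$ need not be
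effective. The integral in \eqref{eq:key} is nevertheless positive.

\begin{Thm}\label{thm:index}
If a Fano manifold $X$ of dimension $n\ge2$ and Picard rank $1$ has no log
maximal singularity, then $(X,-K_X)$ is slope stable. In particular, every
birationally superrigid Fano manifold of dimension at least $2$ is slope
stable.
\end{Thm}

\noindent
For the ideal of a divisor this is contained in \cite[Theorem 1.2]{F15}, where
the case of Picard rank $1$ is attributed to Odaka. We reduce to the same
integral by comparing integrands on either side of a sign change. A comparison
of this kind is also used in \cite{SZ19}.

\begin{proof}
A pencil of hyperplanes in $\mathbb{P}^n$, taken with coefficient $n+1$, has
discrepancy $-n<-1$ along the blow up of its base locus. So
$X\not\cong\mathbb{P}^n$. By the theorem of Kobayashi-Ochiai \cite{KO73}, a
Fano $n$-fold other than $\mathbb{P}^n$ has index at most $n$.

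By Proposition \ref{prop:high} and Lemma \ref{lem:criterion}, we may assume
that $\codim Z=1$. Write $I=\mathcal{O}_X(-F)\cdot I'$, where $F$ is a nonzero
effective divisor and $I'$ vanishes along no divisor. Then $L\equiv\tau F$
with $0<\tau\le n$. The ideals $I$ and $I'$ have the same blow up, and
$E=\pi^*F+E'$, where $I'\cdot\mathcal{O}_Y=\mathcal{O}_Y(-E')$. Hence
\[
L_x\equiv(1-x/\tau)\,\pi^*L-xE'.
\]
Intersecting $L_\epsilon$ with $(\pi^*L)^{n-1}$ gives $\epsilon\le\tau$.

Let $0<x<\epsilon$. We claim that $K_{Y/X}+(1-x)E'\ge0$. If
$I'=\mathcal{O}_X$, this divisor is zero. Otherwise the ampleness of
$\pi^*L-xE'=L_x+x\pi^*F$ shows that $x\le\Sesh(I')$, and the claim follows
from Proposition \ref{prop:high} applied to $I'$. Consequently
\[
(\Delta_x\cdot L_x^{n-1})\ \ge\ (1-x)(\pi^*F\cdot L_x^{n-1})
=(1-x)(1-x/\tau)^{n-1}h(x),
\]
where
\[
h(x):=(\pi^*F\cdot A_y^{n-1}),\qquad A_y:=\pi^*L-yE',\qquad
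y:=\frac{x}{1-x/\tau}.
\]
The divisor $A_y\equiv(1-x/\tau)^{-1}L_x$ is ample, so $h>0$. Also $h$ is
nonincreasing, because $y$ increases with $x$, the divisor $\pi^*F$ is nef,
and
\[
\frac{dh}{dy}=-(n-1)(E'\cdot\pi^*F\cdot A_y^{n-2})\le0 .
\]

Now let $c\in(0,\epsilon]$. If $c\le1$, the right hand side of \eqref{eq:key}
has positive integrand. If $c>1$, we use the inequality
$(1-x)h(x)\ge(1-x)h(1)$, valid on $(0,c)$, together with $1<c\le\tau$:
\begin{align*}
\int_0^c(\Delta_x\cdot L_x^{n-1})\,dx
&\ge h(1)\int_0^c(1-x)(1-x/\tau)^{n-1}\,dx\\
&\ge h(1)\int_0^\tau(1-x)(1-x/\tau)^{n-1}\,dx
=h(1)\,\frac{\tau(n+1-\tau)}{n(n+1)}>0 .
\end{align*}
In both cases \eqref{eq:key} gives $\mu_c(I)<\mu(X)$. The last assertion
follows from Theorem \ref{thm:NF}.
\end{proof}

\end{document}
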